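# A short route to the picky elements in groups of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of Malle's classification of picky elements in finite groups of Lie type. For semisimple $\ell$-elements with $\ell>3$, a descent through centralisers reduces the non-abelian Sylow case to a statement about matrices. The same statement settles $\ell=3$ without machine computation. Unipotent elements are treated by counting dimensions.

## 1. Introduction

This note simplifies the classification of picky elements in finite groups of Lie type due to Malle [Ma]. For a prime $\ell$, an $\ell$-element of a finite group is *picky* when only one Sylow $\ell$-subgroup contains it. Character values at such elements are the subject of a conjecture of Moretó and Rizo; see [Mo].

The classification consists of Theorems 3.2, 5.3, 5.9 and 5.10 of [Ma], numbered as in the version of March 2025. We regard these together as its main theorem, and prove them in the following form.

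**Theorem 1.** *Let $\mathbf G$ be a simple simply connected algebraic group in characteristic $p$, let $F$ be a Steinberg map, and put $G=\mathbf G^F$.*

(a) *The non-trivial picky $p$-elements of $G$ are those listed in Theorem 3.2.*

*Now let $F$ be a Frobenius map for an $\mathbb F_q$-structure, and let $\ell\ne p$ be a prime.*

(b) *Suppose that $\ell$ divides $\Phi_d(q)$ for exactly one cyclotomic factor $\Phi_d$ of the order polynomial. If $\ell=3$, exclude $G=\mathrm{SL}_2(2),\mathrm{SL}_4(2),\mathrm{Sp}_4(2)$. Then an $\ell$-element $x\in G$ lying in a Sylow $d$-torus $\mathbf S$ is picky if and only if $C_G(x)=C_G(\mathbf S)$.*

(c) *If $\ell>3$ and $G$ has a picky $\ell$-element, then its Sylow $\ell$-subgroups are abelian.*

(d) *If $\ell=3$ and the Sylow $3$-subgroups are non-abelian, then $G$ has a picky $3$-element if and only if it is listed in Theorem 4.6.*

This differs from the statements in [Ma] in two small points. The three groups excluded in (b) are counterexamples (Remark 4.2), and the list in (d) also contains $\mathrm{SU}_3(2)$ and ${}^3D_4(8)$. The primes $2$ and $3$ were later treated by Malle and Schaeffer Fry [MS], who rely on [Ma] for $\ell>3$. We have not compared our list with theirs and claim no priority for it.

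The largest saving is in (c). Malle's proof embeds Sylow normalisers into normalisers of Sylow tori. It then inspects the centralisers and relative Weyl groups of these tori type by type, and applies Zsigmondy's theorem. We replace all this by the fact that only in type $A$ can the centre have order divisible by $\ell>3$.

In (d) a case distinction remains, but the GAP calculations, the subgroup $Fi_{22}$ and the computed classes of $E_7(2)$ and $E_8(2)$ are no longer needed. In (a) the saving is more modest: one inequality shows that all listed elements are picky, and no class representatives are used.

Several ideas are borrowed. Lemma 3.1 is essentially [Ma, Prop. 3.1], and the pickiness of regular unipotent elements was noted by Weigel [MMM, Cor. 2.4]. Our two obstructions for semisimple elements, a non-normal Sylow subgroup in a Weyl group and a large prime dividing the centraliser order, are those of [Ma]. Descent through centralisers is the classical method for placing nilpotent subgroups in torus normalisers [SS, II.5]. No result of [Ma] is assumed below.

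Section 2 contains a lemma on finite groups. Part (a) is proved in Section 3, and parts (b)–(d) in Section 4.

## 2. A basic observation

Let $x$ be an $\ell$-element acting by automorphisms on a finite group $K$. We call $x$ *picky on $K$* if it stabilises exactly one Sylow $\ell$-subgroup of $K$. For $x\in K$ this is the usual notion. A group is *$\ell$-closed* if it has a normal Sylow $\ell$-subgroup. The following lemma extends [Ma, Lemmas 2.1, 2.3, 2.4] and will often be used without comment.

**Lemma 2.1.**

(a) *If $x$ is picky on $K$, then it is picky on $M/N$ for all $x$-stable subgroups $N\trianglelefteq M\le K$. In particular, $M/N$ is $\ell$-closed if $x$ acts trivially on it.*

(b) *If $x$ is picky on $K$, then $C_K(x)$ normalises the $x$-stable Sylow $\ell$-subgroup.*

(c) *If $Z\le Z(K)$ is $x$-stable, then $x$ is picky on $K$ if and only if it is picky on $K/Z$.*

*Proof.* In any finite group $K$ on which $x$ acts, an $x$-stable $\ell$-subgroup $Q$ lies in an $x$-stable Sylow $\ell$-subgroup: intersect $K$ with a Sylow subgroup of $K\rtimes\langle x\rangle$ containing $Q\langle x\rangle$. So in (a) the $x$-stable Sylow subgroup $P$ contains every $x$-stable $\ell$-subgroup.

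Let $R/N$ be an $x$-stable Sylow subgroup of $M/N$, and let $Q$ be an $x$-stable Sylow subgroup of $R$. Then $R=QN\le(P\cap M)N$, so $R=(P\cap M)N$. This proves (a). Part (b) follows from uniqueness. Part (c) holds because the Sylow subgroups of $K$ and $K/Z$ correspond bijectively. ∎

## 3. Picky unipotent elements

Let $\mathbf G$ be simple simply connected of rank $r$, with Steinberg map $F$. Fix an $F$-stable Borel subgroup $\mathbf B=\mathbf U\mathbf T$ with $\mathbf T$ an $F$-stable maximal torus, and let $\Delta\subseteq\Phi^+$ be the simple and positive roots. Then $U=\mathbf U^F$ is a Sylow $p$-subgroup of $G$ with normaliser $B=\mathbf B^F$.

The map $F$ permutes $\Delta$. For an orbit $J$, let $\mathbf P_J=\mathbf R_J\mathbf L_J$ be the standard parabolic subgroup. Its unipotent radical $\mathbf R_J$ is the product of the root subgroups $\mathbf U_\alpha$ with $\alpha\in\Phi^+\setminus\Phi_J$.

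An element is *regular* if its centraliser in $\mathbf G$ has dimension $r$, and *subregular* if it has dimension $r+2$. We use three standard facts.

- An element of $\mathbf U$ is regular if and only if all its simple root coordinates are non-zero [Ca85, Prop. 5.1.3].
- The subregular unipotent elements form a single $\mathbf G$-class [St, §3.10].
- Orbits of unipotent groups on affine varieties are closed [St, §2.5].

**Lemma 3.1.** *An element $x\in U$ fails to be picky if and only if $x\in\mathbf R_J$ for some orbit $J$. In that case $\dim C_{\mathbf G}(x)\ge r+2|J|$.*

*Proof.* If $x\in\mathbf R_J$, then $x$ lies in every Sylow $p$-subgroup of $\mathbf P_J^F$. There are several of these, since $\mathbf P_J^F>B$. The $\mathbf P_J$-class of $x$ lies in $\mathbf R_J$, so
$$\dim C_{\mathbf G}(x)\ge\dim\mathbf P_J-\dim\mathbf R_J=\dim\mathbf L_J\ge r+2|J|.$$

Conversely, suppose that $x$ lies in a second conjugate of $U$. By the Bruhat decomposition, a $B$-conjugate of $x$ lies in $\mathbf U\cap w\mathbf Uw^{-1}$ for some $F$-fixed Weyl group element $w\ne1$. The simple roots made negative by $w^{-1}$ include a full orbit $J$. Then $w^{-1}$ makes all of $\Phi_J^+$ negative, so $\mathbf U\cap w\mathbf Uw^{-1}\le\mathbf R_J$. As $B$ normalises $\mathbf R_J$, we get $x\in\mathbf R_J$. ∎

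**Theorem 3.2.** *A unipotent element $1\ne x\in G$ is picky precisely in the following cases:*

1. *$x$ is regular;*
2. *$G=\mathrm{SU}_{2n+1}(q)$ and $x$ has Jordan type $(2n,1)$;*
3. *$G$ is of type ${}^2B_2$ or ${}^2G_2$;*
4. *$G={}^2F_4(q^2)$ and $x$ is subregular.*

The elements in (4) are the non-regular unipotent elements with $|C_G(x)|=2q^6$ (see [Sh] or [LS, Ch. 22]), which is how [Ma] labels them. The proof does not use this description.

*Proof.* Lemma 3.1 gives pickiness at once in (1), and also in (3), where $J=\Delta$ and $\mathbf R_J=1$. In (2) and (4) the centraliser has dimension $r+2$ and all orbits have length $2$, so the lemma applies again.

Now let $x\in U$ be picky and not regular. The simple roots at which $x$ has coordinate zero form a non-empty union of orbits. For each such orbit $J$ we have $x\notin\mathbf R_J$, so $\Phi_J^+\ne J$ and $J$ contains adjacent nodes. Hence $G$ has type ${}^2A_{2n}$, ${}^2B_2$, ${}^2G_2$ or ${}^2F_4$, and the vanishing simple root coordinates are exactly those at the middle pair $J$ of nodes. Only the first and last types need attention.

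In type ${}^2A_{2n}$, the superdiagonal of the upper triangular matrix $x-1$ vanishes exactly at $(n,n+1)$ and $(n+1,n+2)$. The entry at $(n,n+2)$ is non-zero because $x\notin\mathbf R_J$. The top right entry of $(x-1)^{2n-1}$ is the product of the entries along the path $1,\dots,n,n+2,\dots,2n+1$, so it is non-zero. As $x$ is not regular, its Jordan type is $(2n,1)$.

In type ${}^2F_4$, let $J'=\{\alpha,\beta\}$ be the other orbit. Let $\gamma,\delta$ be the non-simple roots in $\Phi_J^+$, whose root subgroups are interchanged by $F$. The normal subgroup $\mathbf N=\mathbf R_J\cap\mathbf R_{J'}$ has codimension $6$ in $\mathbf U$. Since $p=2$, the root subgroups for $\alpha,\beta,\gamma,\delta$ generate a central subgroup of $\mathbf U/\mathbf N$. The coset $x\mathbf N$ lies in this subgroup and has all four coordinates non-zero. The four roots are linearly independent, so $\mathbf T$ permutes such cosets transitively.

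The subregular class is $F$-stable, so by the Lang–Steinberg theorem it contains some $y\in U$. By the first paragraph $y$ is picky, so $y\mathbf N$ is also such a coset. The $\mathbf U$-class of $y$ is a closed subset of $y\mathbf N$ of dimension at least $\dim\mathbf U-6=\dim\mathbf N$. It therefore equals $y\mathbf N$, and so contains a $\mathbf T$-conjugate of $x$. Thus $x$ is subregular. ∎

## 4. Picky semisimple elements

From now on $\ell\neq p$. Except in Theorem 4.5, $\mathbf G$ is simple simply connected and $F$ is a Frobenius map for an $\mathbb F_q$-structure. We write $\mathrm{GL}_n(-q)=\mathrm{GU}_n(q)$, and similarly $\mathrm{SL}_n(-q)=\mathrm{SU}_n(q)$ and $E_6(-q)={}^2E_6(q)$. The letters $\eta,\theta$ denote integers of the form $\pm p^f$ with $f\ge1$.

We use the following standard facts.

**(F1)** Centralisers of semisimple elements in simply connected semisimple groups are connected reductive [MT, Thms 14.2, 14.16].

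**(F2)** If $\pi:\mathbf H_1\to\mathbf H_2$ is an $F$-equivariant isogeny of connected groups, then $|\mathbf H_1^F|=|\mathbf H_2^F|$, and $\pi(\mathbf H_1^F)$ is normal in $\mathbf H_2^F$ of index $|(\ker\pi)^F|$ [GM, §1.4].

**(F3)** The eigenvalues of a semisimple $x\in\mathrm{GL}_n(\eta)$ are permuted by $\lambda\mapsto\lambda^\eta$. An orbit of length $d$ and multiplicity $m$ contributes a direct factor $\mathrm{GL}_m(\eta^d)$ to the centraliser, in which the component of $x$ is scalar [FS, §1].

For an $F$-stable connected reductive subgroup $\mathbf H$, let $\mathbf H_{\rm sc}$ be the simply connected cover of $[\mathbf H,\mathbf H]$. The map $F$ lifts to it. The group $\mathbf H_{\rm sc}^F$ is a direct product of fixed point groups of simple simply connected groups, which we call the *factors* of $\mathbf H$. The group $\mathbf H^F$ acts on each factor by inner-diagonal automorphisms. By Lemma 2.1,

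$$\text{if }x\in\mathbf H^F\text{ is picky in }G,\text{ then }x\text{ is picky on every factor of }\mathbf H.\tag{$*$}$$

### 4.1. Abelian Sylow subgroups

**Theorem 4.1.** *Under the hypotheses of Theorem 1(b), the element $x$ is picky if and only if $C_G(x)=C_G(\mathbf S)$.*

*Proof.* The order polynomial is divisible by $\Phi_1\Phi_2$, so $\ell$ is odd. By hypothesis the abelian group $\mathbf S^F$ contains a Sylow $\ell$-subgroup $P$ of $G$. All Sylow subgroups containing $x$ therefore lie in $C_G(x)$. If $C_G(x)=C_G(\mathbf S)$, then $P$ is central in $C_G(x)$ and $x$ is picky.

Conversely, let $x$ be picky and put $\mathbf C=C_{\mathbf G}(x)$. By (F1) and $(*)$, all factors of $\mathbf C$ are $\ell$-closed. Each factor is quasi-simple or one of $\mathrm{SL}_2(2)$, $\mathrm{SL}_2(3)$, $\mathrm{SU}_3(2)$, $\mathrm{Sp}_4(2)$, $G_2(2)$ [MT, Thm 24.17]. So a factor of order divisible by $\ell$ must be $\mathrm{SL}_2(2)$ or $\mathrm{SU}_3(2)$, with $\ell=3$ and $q=2$.

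In that case $\Phi_6$ does not divide the order polynomial, which leaves $G=\mathrm{SL}_3(2)$ or $\mathrm{SL}_5(2)$. But there $C_G(x)=\mathrm{GL}_a(2)\times\mathrm{GL}_b(4)$ with $a$ odd, and no such factor occurs.

By (F2), $(\mathbf C/Z^\circ(\mathbf C))^F$ is thus an $\ell'$-group. The order polynomial of the image of $\mathbf S$ in $\mathbf C/Z^\circ(\mathbf C)$ is a power of $\Phi_d$, so this image is trivial. Hence $\mathbf S$ is central in $\mathbf C$, and $C_G(x)=C_G(\mathbf S)$. ∎

**Remark 4.2.** The exclusions are necessary. The identity of $\mathrm{SL}_2(2)$ is picky for $\ell=3$. In $\mathfrak A_8\cong\mathrm{SL}_4(2)$ and in $\mathfrak S_6\cong\mathrm{Sp}_4(2)$, the element $(1\,2\,3)(4\,5\,6)$ is picky with centraliser of order $18$, whereas $|C_G(\mathbf S)|=9$.

### 4.2. Non-abelian Sylow subgroups

In this subsection $\ell$ is odd.

**Lemma 4.3.** *Let $\theta\equiv1\pmod\ell$. Suppose that an $\ell$-element $x$ is picky on $K=\mathrm{SL}_\ell(\theta)$ and centralises a subgroup of order $\Phi_\ell(\theta)=(\theta^\ell-1)/(\theta-1)$. Then $(\ell,\theta)=(3,-2)$.*

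*Proof.* Otherwise $\Phi_\ell(\theta)>\ell$. Since $\Phi_\ell(\theta)\equiv\ell\pmod{\ell^2}$, it has a prime divisor $s\ne\ell$. Then $\theta$ has order $\ell$ modulo $s$, so $s>\ell+1$ and $s$ does not divide $|\mathrm{GL}_2(\ell)|$.

An element $y\in C_K(x)$ of order $s$ normalises a Sylow $\ell$-subgroup $Q$ of $K$. Up to conjugacy, $Q$ is generated by the permutation matrix of an $\ell$-cycle and $\operatorname{diag}(\zeta,\zeta^{-1},1,\dots,1)$, where the order of $\zeta$ is the $\ell$-part of $\theta-1$. As $Q$ has two generators, $y$ centralises its Frattini quotient, and hence $Q$ itself.

But $Q$ is a non-abelian $\ell$-group of degree $\ell$, so it is absolutely irreducible. Thus $y$ is scalar and $y^\ell=1$, a contradiction. ∎

Below, $\omega$ denotes a primitive cube root of unity.

**Proposition 4.4.** *Let $\eta\equiv1\pmod\ell$ and $n\ge\ell$. Suppose that the $\ell$-element $x\in\mathrm{GL}_n(\eta)$ is picky on $\mathrm{SL}_n(\eta)$. Then $\ell=3$, and one of the following holds:*

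1. *$x$ is conjugate in $\mathrm{GL}_n(\eta)$ to a diagonal matrix, $n=3$, and $\eta\in\{-2,4,-8\}$;*
2. *$\eta=-2$, $x$ has order $9$, and its eigenvalues of order $9$ are simple.*

*If $\eta=4$, the eigenvalues of $x$ are $1,\omega,\omega^2$.*

*Proof.* The orbits in (F3) have $\ell$-power length. Suppose that one has length $d>1$, and put $\theta=\eta^{d/\ell}$. On a corresponding $d$-dimensional summand, $x$ acts as an element of
$$\mathrm{GL}_1(\eta^d)\le\mathrm{GL}_\ell(\theta)\le\mathrm{GL}_d(\eta).$$
So $x$ normalises a subgroup $\mathrm{SL}_\ell(\theta)$ of $\mathrm{SL}_n(\eta)$ and centralises a torus of order $\Phi_\ell(\theta)$ in it. Lemma 4.3 gives $\ell=d=3$ and $\eta=-2$, so the eigenvalues in this orbit have order $9$. They are simple because $\mathrm{SU}_2(8)$ is not $3$-closed. This is (2).

Otherwise we may take $x$ diagonal, using an orthonormal basis if $\eta<0$. Let $D\trianglelefteq N$ be the diagonal and monomial subgroups of $\mathrm{SL}_n(\eta)$. Since $x$ acts trivially on $N/D\cong\mathfrak S_n$, this group is $\ell$-closed. Hence $n=\ell=3$.

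The $x$-stable Sylow $3$-subgroup of $N$ is normalised by $D$, so it commutes with $O_{3'}(D)$. It permutes the coordinates transitively, so $O_{3'}(D)$ is scalar and therefore trivial. Thus $|\eta-1|$ is a power of $3$, and $p=2$. The only consecutive powers of $2$ and $3$ exceeding $1$ are $(2,3)$, $(3,4)$ and $(8,9)$, which gives (1). For $\eta=4$ the eigenvalues are distinct because $\mathrm{SL}_2(4)$ is not $3$-closed. ∎

**Theorem 4.5.** *Let $\mathbf G$ be any connected reductive group with a Steinberg map $F$, and let $\ell>3$, $\ell\ne p$. If $\mathbf G^F$ has a picky $\ell$-element, then its Sylow $\ell$-subgroups are abelian.*

*Proof.* Let $x$ be picky, lying in the Sylow subgroup $P$. Choose an $F$-stable connected reductive subgroup $\mathbf H\ge P$ of minimal dimension. Put $\mathbf Z=Z^\circ(\mathbf H)$ and $\mathbf K=\mathbf H_{\rm sc}$, and let $\pi:\mathbf Z\times\mathbf K\to\mathbf H$ be the natural isogeny.

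Suppose that $\ell$ divides $|Z(\mathbf K)^F|$. Outside type $A$ the centres have order at most $4$, so $\mathbf H$ has a factor $\mathrm{SL}_n(\eta)$ with $\ell\mid\gcd(n,\eta-1)$. On this factor $x$ acts as an $\ell$-element of $\mathrm{GL}_n(\eta)$, and it is picky by $(*)$. This contradicts Proposition 4.4.

So $\ell\nmid|Z(\mathbf K)^F|$. Since $\ker\pi$ embeds in $Z(\mathbf K)$, fact (F2) gives $P\le\pi(\mathbf Z\times Q)$ for a Sylow $\ell$-subgroup $Q$ of $\mathbf K^F$.

If $Q\ne1$, choose $1\ne z\in Z(Q)$. Then $z$ is not central in $\mathbf K$. By (F1), $\pi(\mathbf Z\times C_{\mathbf K}(z))$ is a proper $F$-stable connected reductive subgroup of $\mathbf H$ containing $P$, contrary to minimality. Hence $Q=1$, and $P$ lies in the torus $\mathbf Z$. ∎

### 4.3. The prime 3

Let $p\neq3$, and choose $\eta=\pm q$ with $\eta\equiv1\pmod3$.

We need the structure of $\mathrm{GU}_3(2)$. Its subgroup $O_3$ is the Sylow $3$-subgroup of $\mathrm{SU}_3(2)$. It has exponent $3$, and the quotient by it is $\mathrm{SL}_2(3)$. So every element of order $9$ in $\mathrm{GU}_3(2)$ is picky, and no $3$-element of determinant $1$ is. The Sylow $3$-subgroups of $\mathrm{GU}_3(2)$ are $C_3\wr C_3$, in which all cubes are scalar.

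**Theorem 4.6.** *Suppose that $G$ has non-abelian Sylow $3$-subgroups. Then $G$ has a picky $3$-element precisely when it is one of:*

1. *$\mathrm{SL}_3(4)$, $\mathrm{SU}_3(8)$, $G_2(8)$, ${}^3D_4(8)$;*
2. *$\mathrm{SU}_n(2)$, $3\le n\le8$;*
3. *$\mathrm{Sp}_{2n}(2)$, $3\le n\le5$;*
4. *$\Omega^+_{2n}(2)$, $4\le n\le5$, or $\Omega^-_{2n}(2)$, $4\le n\le6$;*
5. *$G_2(2)$, ${}^3D_4(2)$, $F_4(2)$.*

*Proof.* In Steps 1–3 we assume that $x\in G$ is a picky $3$-element and show that $G$ is listed. Step 4 constructs the elements.

**Step 1: classical groups.** For $G=\mathrm{SL}_n(\eta)$, Proposition 4.4 leaves only $\mathrm{SU}_n(2)$ with $n\ge9$ to be excluded. Here $x$ has at most six eigenvalues of order $9$. It has at most three others, as otherwise it acts trivially on a monomial section $\mathfrak S_4$. So $n=9$ and all six primitive ninth roots of unity occur. Their product is $1$, so $x$ has determinant $1$ on the remaining $3$-space. The stabiliser of this space in $G$ maps onto $\mathrm{GU}_3(2)$, where the image of $x$ is not picky, a contradiction.

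Every other classical $G$ is, modulo a central subgroup, normal of index prime to $3$ in a group $I$ which is $\mathrm{GL}_n(-\eta)$ or a full symplectic or orthogonal group. We may work in $I$. By the order formulae (compare [We]), a Sylow $3$-subgroup lies in a natural subgroup $\mathrm{GL}_m(\theta)$:

| $I$ | $\theta$ | $m$ |
|---|---|---|
| $\mathrm{GL}_n(-\eta)$ | $q^2$ | $\lfloor n/2\rfloor$ |
| $\mathrm{Sp}_{2n}(q)$, $\mathrm{GO}_{2n+1}(q)$ | $\eta$ | $n$ |
| $\mathrm{GO}^\delta_{2n}(q)$ | $\eta$ | $n$ if $\delta$ is the sign of $\eta^n$, otherwise $n-1$ |

We take $x\in\mathrm{GL}_m(\theta)$, where $m\ge3$ since the Sylow subgroup is non-abelian. The monomial subgroup extends to $(\mathrm{GL}_1(\theta).2)\wr\mathfrak S_m\le I$. If $x$ had three eigenvalues with $\lambda^\theta=\lambda$, counted with multiplicity, it would act trivially on a section $C_2\wr\mathfrak S_3$. This group is not $3$-closed.

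Hence $x$ has at most two such eigenvalues, and case (2) of Proposition 4.4 holds. So $\theta=-2$, and $I$ is symplectic or orthogonal over $\mathbb F_2$. The two orbits of primitive ninth roots of unity are mutually inverse. If both occurred, each of these roots would have multiplicity $2$ on the natural module of $I$, and $x$ would centralise $\mathrm{GU}_2(8)$, which is not $3$-closed. Thus $m\le5$, giving (3) and (4).

**Step 2: $G_2(q)$, ${}^3D_4(q)$, $F_4(q)$ and $E_6(-\eta)$.** Each of these contains a long root subsystem subgroup $K=\mathrm{SL}_3(\eta)$. Let $Z(K)=\langle z\rangle$ and $H=C_G(z)$. The structure of $H$ is known; see [LSS, Table 5.1] and [GLS, §4.7]. For $G_2(q)$ we have $H=K$. In the other three cases $H=(K\circ K').3$, with $\langle z\rangle$ amalgamated and, respectively,
$$K'=C_{\eta^2+\eta+1},\qquad \mathrm{SL}_3(\eta),\qquad \mathrm{SL}_3(q^2).$$
Elements outside $K\circ K'$ induce outer diagonal automorphisms on each factor $\mathrm{SL}_3$. For ${}^3D_4(q)$ the group $K'$ is central in $H$.

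The index of $H$ is prime to $3$, so we may take $x\in H$. Proposition 4.4, applied to $K$, gives $\eta\in\{-2,4,-8\}$.

Let $G=F_4(q)$ or $E_6(-\eta)$. If $x$ acts on both $K$ and $K'$ as a diagonal matrix, then it lies in the maximal torus $\mathbf T$ formed from their diagonal tori. This is impossible, as $N_G(\mathbf T)/\mathbf T^F\cong W(F_4)$ is not $3$-closed. So $\eta=-2$ by Proposition 4.4.

For $G=E_6(2)$, the same proposition shows that $x$ acts on $K'=\mathrm{SL}_3(4)$ as $\operatorname{diag}(1,\omega,\omega^2)$, which is inner. So $x\in K\circ K'$, and $x$ acts on $K=\mathrm{SU}_3(2)$ as an element of $K$ of order at most $3$. This too is conjugate to a diagonal matrix, a contradiction. Only $F_4(2)$ remains.

Let $G=G_2(4)$ or ${}^3D_4(4)$. Again $x$ acts on $K$ as $\operatorname{diag}(1,\omega,\omega^2)$. All $3$-elements of $C_H(K)$ lie in $\langle z\rangle$, so $x\in K\le G_2(4)$ and $x$ has an eigenvalue $1$. The weights of the natural module of $K$ are short roots of $G_2$. Hence $x$ centralises a subgroup $\mathrm{SL}_2(4)$, a contradiction.

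**Step 3: $E_6(\eta)$, $E_7(q)$ and $E_8(q)$.** Let $W$ be the Weyl group. Let $\Psi$ be a subsystem of type $A_2^k$, where $k=4$ for $E_8$ and $k=3$ otherwise, and put $A=O_3(W(\Psi))\cong C_3^k$. The stabiliser of $\Psi$ contains $(\mathfrak S_3\wr\mathfrak S_3)\times\mathfrak S_3^{k-3}$, and with it a Sylow $3$-subgroup $(C_3\wr C_3)\times C_3^{k-3}$ of $W$. Every element of order $3$ in $W$ is conjugate into $A$ [Ca72].

Take an $F$-stable maximal torus $\mathbf T$ containing $x$. Then $F$ acts on $\mathbf T$ by $t\mapsto w(t^\eta)$ for some $w\in W$. As $\eta\equiv1\pmod3$, the element $w$ induces an automorphism of $3$-power order on $\langle x\rangle$. So the $3'$-part of $w$ fixes $x$, and it lies in the Weyl group of the connected group $C_{\mathbf G}(x)$. Twisting $\mathbf T$ inside $C_{\mathbf G}(x)$ by the inverse of this $3'$-part, we may assume that $w$ is a $3$-element.

We can then choose $\Psi$ so that either $w\in A$, or $w$ has order $9$ and lies in the above Sylow subgroup. Let $\mathbf H\ge\mathbf T$ be the $F$-stable connected reductive subgroup with root system $\Psi$.

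If $w$ has order $9$, it permutes three components of $\Psi$ cyclically, and $w^3$ acts on each as a Coxeter element. So $\mathbf H$ has a factor $\mathrm{SL}_3(\eta^3)$ in which $x$ centralises a torus of order $\Phi_3(\eta^3)$. This contradicts $(*)$ and Lemma 4.3.

If $w\in A$, twisting inside $\mathbf H$ gives a maximal torus $\mathbf T_0$ on which $F$ acts by $t\mapsto t^\eta$. By orders, $N_{\mathbf H}(\mathbf T_0)^F$ contains a Sylow $3$-subgroup of $\mathbf H^F$, so we may assume that it contains $x$. The image of $x$ in $N_G(\mathbf T_0)/\mathbf T_0^F\cong W$ then lies in $A$. Thus $x$ acts trivially on $N_W(A)/A$. This group contains $C_2\wr\mathfrak S_3$ and so is not $3$-closed, a contradiction.

**Step 4: existence.** The group $\mathrm{SU}_3(2)$ is $3$-closed. In $G_2(2)=\mathrm{SU}_3(3).2$ we apply Theorem 3.2. In $\mathrm{PSL}_3(4)$ the Sylow $3$-subgroups have order $9$, as does the centraliser of the image of $\operatorname{diag}(1,\omega,\omega^2)$. So this element is picky in $\mathrm{SL}_3(4)$.

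*The remaining groups in (2)–(4).* Their Sylow $3$-subgroups embed in products of copies of $C_3\wr C_3$, so cubes are central in them. Every Sylow subgroup containing $x$ therefore centralises $x^3$, and it suffices to find $x$ picky in the centraliser of $x^3$. Fix $u\in\mathrm{GU}_3(2)$ of order $9$.

For $\mathrm{SU}_n(2)$, write $n=3j+k$ with $0\le k\le2$. If $j=1$, take $x=(u,y)$ with $y\in\mathrm{GU}_k(2)$ diagonal and $\det x=1$. If $j=2$, take $x=(u,u^{-1},1)$. The centraliser of $x^3$ in $\mathrm{GU}_n(2)$ is $\mathrm{GU}_3(2)^j\times\mathrm{GU}_k(2)$. The last factor is $3$-closed, so $x$ is picky there.

In (3) and (4), let $u$ act on a non-degenerate $6$-space, and let $I'$ be the isometry group of the perpendicular space. Then $I'$ is one of
$$1,\quad \mathrm{Sp}_2(2),\quad \mathrm{Sp}_4(2),\quad \mathrm{GO}_2^\pm(2),\quad \mathrm{GO}_4^\pm(2),\quad \mathrm{GO}_6^+(2).$$
Each of these is the $3$-closed group $\mathfrak S_3\wr\mathfrak S_2$ or some $\mathfrak S_k$ with $k\le8$. In the latter, a product of $\lfloor k/3\rfloor$ disjoint $3$-cycles is picky. So $I'$ has a picky element $y$ with $y^3=1$. Then $x=(u,y)$ is picky in $C_I(x^3)=\mathrm{GU}_3(2)\times I'$.

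*The groups ${}^3D_4(2)$ and $F_4(2)$.* In the notation of Step 2, let $P$ be a Sylow $3$-subgroup of $H$. Since $H/\langle z\rangle$ embeds in $\mathrm{PGU}_3(2)^2$, all cubes in $P$ lie in $\langle z\rangle$. The subgroup $R=O_3(K\circ K')$ has exponent $3$ and index $3$ in $P$.

As $\mathrm{SL}_2(8)\le{}^3D_4(2)\le F_4(2)$, there is $x\in P$ of order $9$. If $x\in P^g$, then $\langle z^g\rangle=\langle x^3\rangle=\langle z\rangle$. Hence $P^g\le H$, and $P^g=R\langle x\rangle=P$.

*The groups $\mathrm{SU}_3(8)$, $G_2(8)$ and ${}^3D_4(8)$.* Let $\zeta$ have order $9$ and put
$$x=\operatorname{diag}(\zeta,\zeta^2,\zeta^6)\in K=\mathrm{SU}_3(8).$$
On an element $\operatorname{diag}(t_1,t_2,t_3)$ of $K$, the roots of $\mathbf G$ take values of the form $t_i/t_j$ with $i\ne j$, or $t_i^{\pm1}$. So $\mathbf T=C_{\mathbf G}(x)$ is a maximal torus. The only roots trivial on $x^3$ are those of the form $t_3^{\pm1}$, and these contain no subsystem $A_2$. Hence $x^3$ is not conjugate into $\langle z\rangle=Z(K)$.

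Put $T=\mathbf T^F$, and let $c\in K$ be the matrix of a $3$-cycle. Then $P=O_3(T)\langle c\rangle$ is a Sylow $3$-subgroup of $G$. Elements of $P\setminus T$ act on $K$ as monomial matrices over a $3$-cycle. Their cubes therefore centralise $K$ and lie in $\langle z\rangle$. So $x\in P^g$ forces $x\in T^g$, and hence $g\in N_G(\mathbf T)$.

The group $N_G(\mathbf T)/T$ is $W(A_2)$ or $W(G_2)$ (see [DM] for ${}^3D_4$), so $T\langle c\rangle\trianglelefteq N_G(\mathbf T)$. Moreover, $O_{3'}(T)$ is trivial or is the central subgroup of order $19$ in $H$. Thus $T\langle c\rangle=P\times O_{3'}(T)$, and $P^g=P$. So $x$ is picky. ∎

## References

[Ca72] R. W. Carter, Conjugacy classes in the Weyl group. *Compositio Math.* 25 (1972), 1–59.

[Ca85] R. W. Carter, *Finite Groups of Lie Type: Conjugacy Classes and Complex Characters*. Wiley, 1985.

[DM] D. I. Deriziotis and G. O. Michler, Character table and blocks of finite simple triality groups ${}^3D_4(q)$. *Trans. Amer. Math. Soc.* 303 (1987), 39–70.

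[FS] P. Fong and B. Srinivasan, The blocks of finite general linear and unitary groups. *Invent. Math.* 69 (1982), 109–153.

[GM] M. Geck and G. Malle, *The Character Theory of Finite Groups of Lie Type*. Cambridge Univ. Press, 2020.

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*. Amer. Math. Soc., 1998.

[LSS] M. W. Liebeck, J. Saxl and G. M. Seitz, Subgroups of maximal rank in finite exceptional groups of Lie type. *Proc. London Math. Soc.* 65 (1992), 297–325.

[LS] M. W. Liebeck and G. M. Seitz, *Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras*. Amer. Math. Soc., 2012.

[Ma] G. Malle, Picky elements, subnormalisers, and character correspondences. arXiv preprint, March 2025; revised version in *Forum Math. Sigma* 13 (2025).

[MS] G. Malle and A. A. Schaeffer Fry, The Picky Conjecture for groups of Lie type in non-defining characteristic. arXiv:2510.18397.

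[MT] G. Malle and D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*. Cambridge Univ. Press, 2011.

[MMM] A. Maróti, J. Martínez and A. Moretó, Covering the set of $p$-elements in finite groups by Sylow $p$-subgroups. arXiv:2506.20029.

[Mo] A. Moretó, Alperin's Main Problem of Block Theory. arXiv:2605.11988.

[Sh] K. Shinoda, The conjugacy classes of the finite Ree groups of type $(F_4)$. *J. Fac. Sci. Univ. Tokyo* 22 (1975), 1–15.

[SS] T. A. Springer and R. Steinberg, Conjugacy classes. In: Lecture Notes in Math. 131, Springer, 1970.

[St] R. Steinberg, *Conjugacy Classes in Algebraic Groups*. Lecture Notes in Math. 366, Springer, 1974.

[We] A. J. Weir, Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$. *Proc. Amer. Math. Soc.* 6 (1955), 529–533.
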